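\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\slog}{slog}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
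\newcommand{\ov}{\overline}

\title[Local connectivity of tangent-like Julia sets]{An arithmetic criterion for the local connectivity of tangent-like Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tangent-like maps play for asymptotic values the role that quadratic-like maps play for critical points. We show that the local connectivity theorems for quadratic Julia sets fail for them, because of an arithmetic obstruction. If the Julia set is locally connected, then the growth of the singular orbit, measured in iterates of the exponential, is dense modulo one. For non-recurrent maps the converse also holds. For example, if the asymptotic value escapes like the $\theta n$-th iterate of the exponential, then the Julia set is locally connected exactly when $\theta$ is irrational. In the boundary of the Tandelbrot set, local connectivity of the Julia set is generic but fails on a dense set of non-recurrent parameters. It also fails for a period-tripling map with complex a priori bounds.
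\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A connected quadratic Julia set which is locally connected is a quotient of the circle, and its dynamics can be read off from angle doubling. A large part of quadratic dynamics has grown around deciding when this happens. Carleson, Jones and Yoccoz \cite{CJY} proved local connectivity when the critical point lies in the Julia set and is not recurrent. Yoccoz proved it for all at most finitely renormalizable maps whose cycles are repelling \cite{Hub}, and Kahn and Lyubich extended this to every $z^d+c$ \cite{KL}. For infinitely renormalizable maps, local connectivity follows from unbranched complex bounds \cite{Jiang}. By the work of Kahn \cite{Kahn} and of Dudko and Lyubich \cite{DL}, it holds whenever the ratios of consecutive periods are bounded. In the counterexamples of Douady and S\o rensen \cite{Sor}, these ratios are unbounded.

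Astorg, Benini and Fagella \cite{ABF} have recently laid the foundations of a parallel theory for asymptotic values. Its objects are the \emph{tangent-like maps} of Ga\l\k{a}zka and Kotus \cite{GK}. Such a map is a covering $F:\ov U\setminus\{u\}\to\ov V\setminus\{v\}$, holomorphic on $U$, where $U\Subset V$ are Jordan domains, $\partial U$ is a quasicircle, $\partial V$ is analytic, $u\in\partial U$ and $v\in V$. The point $u$ is an essential singularity and $v$ is an asymptotic value. By \cite[Theorem A]{ABF}, every tangent-like map is hybrid conjugate to one of the maps
\[
T_\alpha(z)=\frac{e^{(\alpha-1)z/8}-1}{\alpha e^{(\alpha-1)z/8}-1}.
\]
For $|\alpha|<1$ the asymptotic value $1$ is attracted to the fixed point $0$, and the dynamics depends on the orbit
\[
v_n:=T_\alpha^n(1/\alpha),\qquad n\ge 0,
\]
of the other one. The Julia set $J(T_\alpha)$ is connected exactly when $v_n\not\to0$, that is, when $\alpha$ lies in the \emph{Tandelbrot set} $\tcal$.

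It is natural to ask next whether the theorems above survive in this setting. One exception is classical. If some $v_n$ equals $\infty$, we say that $T_\alpha$ has a \emph{virtual cycle}, and in this situation Julia sets contain Cantor bouquets \cite{DK,CK22}. This concerns only countably many parameters. Positive results for meromorphic maps have been obtained under hyperbolicity or tameness assumptions, see for instance \cite{CK21,BFJK}.

The goal of this paper is to show that the answer is negative even in the simplest case, and to find the condition which decides the matter there. We say that $T_\alpha$ is \emph{non-recurrent} if it has no virtual cycle, $v_0\in J(T_\alpha)$, and the sequence $(v_n)$ does not accumulate at $v_0$. The orbit is allowed to be unbounded. We measure its growth by
\begin{equation}\label{eq:S}
S_n:=\sum_{j=0}^n\log(2+|v_j|).
\end{equation}
Let $\slog:[0,\infty)\to[0,\infty)$ be the \emph{super-logarithm}, the increasing homeomorphism defined by
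\[
\slog x=x\quad(0\le x\le1),\qquad \slog(e^x)=\slog x+1\quad(x\ge0).
\]

\begin{thmA}[Arithmetic criterion]
Let $\alpha\in\tcal$ be such that $T_\alpha$ has no virtual cycle.
\begin{enumerate}
\item If the sequence $(\slog S_n)$ is not dense modulo $1$, then $J(T_\alpha)$ contains a homeomorphic copy of the product of a Cantor set and an interval, and is not locally connected.
\item If $(\slog S_n)$ is dense modulo $1$ and $T_\alpha$ is non-recurrent, then $J(T_\alpha)$ is locally connected.
\end{enumerate}
\end{thmA}

If $\log|v_n|\le n^C$ for large $n$, then $\slog S_n-\slog n\to0$ and the sequence is dense. So the theorem of Carleson, Jones and Yoccoz holds for such orbits, and in particular for bounded ones. For faster orbits the answer does not depend monotonically on the speed.

\begin{thmB}[Escaping asymptotic values]
For every $\theta>0$ there is a dense set of parameters $\alpha\in\partial\tcal$ for which $T_\alpha$ is non-recurrent and $\slog|v_n|-\theta n$ converges. For such a parameter, $J(T_\alpha)$ is locally connected if and only if $\theta$ is irrational.
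\end{thmB}

Thus the analogue of Yoccoz's theorem on Julia sets fails already in its non-recurrent case, and it fails near every bifurcation parameter. The failure is nevertheless exceptional in the sense of Baire.

\begin{thmC}[Generic Julia sets]
The parameters $\alpha\in\partial\tcal$ for which $J(T_\alpha)$ is locally connected form a residual subset of $\partial\tcal$.
\end{thmC}

The first part of Theorem A makes no assumption on recurrence, and it also applies to infinitely renormalizable maps. For these, bounded ratios of periods and complex bounds are not enough, even when taken together.

\begin{thmD}[Period tripling]
There is a parameter $\alpha\in\tcal$ without virtual cycle such that:
\begin{enumerate}
\item for every $k\ge0$, the iterate $T_\alpha^{3^k}$ has a tangent-like restriction $U_k\to V_k$ with connected Julia set, and $U_{k+1}\subset U_k$;
\item the moduli of the annuli $V_k\setminus\ov{U_k}$ tend to infinity;
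\item $J(T_\alpha)$ is not locally connected.
\end{enumerate}
\end{thmD}

By the universality of the model, these phenomena are not special to the family $T_\alpha$.

\begin{corE}[Tangent-like maps and natural families]\leavevmode
\begin{enumerate}
\item Theorem A holds for every tangent-like map with connected Julia set whose asymptotic value never lands on $u$, with $|v_j|$ replaced in \eqref{eq:S} by the inverse of the spherical distance from $v_j$ to $u$.
\item Let $\{f_\lambda\}_{\lambda\in\D}$ be a natural family of meromorphic maps. Suppose that $f_0$ has an active isolated asymptotic value whose orbit does not persistently contain a critical point, a quasidisk tract above it, and a simple pole which is not a singular value. Then for some $\lambda$ arbitrarily close to $0$, an iterate of $f_\lambda$ has a non-recurrent tangent-like restriction whose Julia set is connected but not locally connected.
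\end{enumerate}
\end{corE}

Let us explain where the criterion comes from. Suppose that $|v_n|$ is much larger than all earlier points of the orbit. Then, over a long range of scales, a branch of $T_\alpha^{n+1}$ near $\infty$ behaves like the exponential map, and it has finite pieces of hairs. A point on such a hair gains one unit of $\slog$ at each return, until it leaves the range. At that moment a later and larger $v_{n'}$ may take over. An arc survives all these transitions if and only if it never straddles the end of a range, and on the scale of $\slog$ the ends of the ranges are the numbers $S_n$. The main work is to prove that nothing else obstructs local connectivity in the non-recurrent case.

Two questions are not settled here. We do not give a necessary and sufficient condition for recurrent maps, and we do not address the local connectivity of $\tcal$ itself.

\medskip
\textbf{Organization of the paper}

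Section \ref{sec:prelim} fixes coordinates and collects estimates on inverse branches. In Section \ref{sec:arcs} we prove the first part of Theorem A, by a non-autonomous version of the construction of hairs in \cite{DKr,DK}. Section \ref{sec:nonrec} shows that pullbacks of short paths shrink under the hypotheses of the second part, whose proof is completed in Section \ref{sec:lc}. Theorems B and C are proved in Section \ref{sec:param}, and Theorem D and Corollary E in Section \ref{sec:renorm}.

\medskip
\textbf{Notations}

We write $E^k$ for the $k$-th iterate of the real exponential, $\Log$ for the principal logarithm, and $\HH_x:=\{\re z\ge x\}$. Hyperbolic metrics have curvature $-1$. The letter $C$ denotes positive constants which may change from line to line, and $x\asymp y$ means $x/C\le y\le Cx$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model family}

Let $\Omega$ be the basin of $0$ and $J$ the Julia set. We use the following facts from \cite[Theorem B and Sections 2.2 and 4]{ABF}.
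\begin{itemize}
\item[(F1)] The set $\tcal$ is a continuum contained in $\{|\alpha|<1/2\}$. For $|\alpha|<1$, the disk $\{|z|\le2\}$ lies in $\Omega$ and is mapped by $T_\alpha$ into $\{|z|\le1\}$.
\item[(F2)] For $\alpha\in\tcal$, the basin $\Omega$ is a completely invariant simply connected domain, and $J=\partial\Omega$.
\item[(F3)] No virtual cycle is persistent. The parameters with a virtual cycle form a countable dense subset of $\partial\tcal$.
\end{itemize}

Set $b:=(\alpha-1)/8$, $v:=b/\alpha$ and $f(z):=b\,T_\alpha(z/b)$. From now on we work with $f$, and $v_n$ denotes $f^n(v)$. A computation gives
\begin{equation}\label{eq:f}
\frac1{f(z)}=\frac1v+\frac8{e^z-1},\qquad e^z=\frac{1/f(z)-1/b}{1/f(z)-1/v}.
\end{equation}
So $f:\C\to\rs\setminus\{b,v\}$ is a universal covering with deck group $2\pi i\Z$. It tends to $v$ as $\re z\to+\infty$ and to $b$ as $\re z\to-\infty$. The disks
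\[
B_0:=\{|z|\le|b|\},\qquad B:=\{|z|\le2|b|\}
\]
satisfy $f(B)\subset B_0$, and $1/16\le|b|\le3/16$.

Unless stated otherwise, distances, diameters and lengths refer to the metric
\[
d(z,w):=|1/z-1/w|\quad\text{on }\rs\setminus\{0\},
\]
and $D(x,r)$ denotes an open disk for $d$. Since $d$ is Euclidean in the coordinate $1/z$, Koebe's theorems apply to it. It dominates the spherical metric, suitably normalized, and is comparable to it outside $B_0$. The complement of $B_0$ has diameter at most $32$, and $d(B_0,\rs\setminus B)\ge8/3$. For $x>0$, the half-plane $\HH_x$ is a disk of diameter $1/x$ for $d$, with the point $\infty$ removed. By \eqref{eq:f}, the norm of the derivative of $f$ in the metric $d$ is
\begin{equation}\label{eq:der}
f^\#(z)=\tfrac18|z|^2\,d(f(z),b)\,d(f(z),v).
\end{equation}
We put $R_n:=\log(f^n)^\#(v)$ and $S_{-1}:=0$. Until Section \ref{sec:param}, we assume that $\alpha\in\tcal$ and that $f$ has no virtual cycle.

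\subsection{Inverse branches}

Let $U$ be a simply connected domain disjoint from $B_0$, and let $g$ be a univalent branch of $f^{-j}$ on $U$. Then $g(U)$ is disjoint from $B_0$, so it omits $b$. If it also omits $v$, then $g$ can be composed with every branch of $f^{-1}$. Otherwise $v_j\in U$ and $g(v_j)=v$, and we say that the pullback of $U$ \emph{hits $v$ at time $j$}. Thus $U$ can be pulled back univalently along any backward orbit until it hits $v$.

The sets $f^{-n}(B_0)$ increase to $\Omega$, so by Dini's theorem
\[
\eta_n:=\sup\{d(z,f^{-n}(B_0)):z\in\ov\Omega\setminus B_0\}
\]
decreases to $0$.

\begin{lem}[Univalent pullbacks shrink]\label{lem:shrink}
Let $g$ be a univalent branch of $f^{-n}$ on a simply connected domain $U$ disjoint from $B_0$. If $A\subset U\cap\ov\Omega$ has hyperbolic diameter at most $h$ in $U$, then
\[
\diam g(A)\le\eta_n(e^{2h}-1).
\]
\end{lem}

\begin{proof}
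The Koebe one-quarter and growth theorems give the following estimate. If $g$ is univalent on $U$ and omits $0$ and $y$, and if $w,w'$ are at hyperbolic distance at most $h$, then
\begin{equation}\label{eq:koebe}
d(g(w),g(w'))\le(e^{2h}-1)\,d(g(w),y).
\end{equation}
In our case $g(A)\subset\ov\Omega$, and $g$ omits every point of $f^{-n}(B_0)$.
\end{proof}

The next lemma describes the step which follows a hit.

\begin{lem}[Return formula]\label{lem:return}
Let $D(x,r)$ be disjoint from $B$, with $v_m\in D(x,r/2)$. Suppose that the branch $g$ of $f^{-m}$ with $g(v_m)=v$ is univalent on $D(x,r)$. Then the branches of $f^{-1}\circ g$ are
\begin{equation}\label{eq:return}
G(w)=R_m-\log\Big(\frac1w-\frac1{v_m}\Big)+\varphi(w),
\end{equation}
where $\varphi$ is holomorphic on $D(x,r)$. For $w,w'\in D(x,r/2)$ and an absolute constant $C$, we have
\[
|\re\varphi(w)|\le C,\qquad|\varphi(w)-\varphi(w')|\le C\,d(w,w')/r.
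\]
\end{lem}

\begin{proof}
By \eqref{eq:f}, we may take for $\varphi$ a logarithm of the non-vanishing holomorphic function
\[
e^{-R_m}\Big(\frac1{g(w)}-\frac1b\Big)\frac{1/w-1/v_m}{1/g(w)-1/v}.
\]
Since $g$ omits $B$, we have $d(g(w),b)\asymp1$. By Koebe's distortion theorem, $d(g(w),v)\asymp e^{-R_m}d(w,v_m)$ on $D(x,3r/4)$. Hence $\re\varphi$ is bounded on this disk, and the Borel--Carath\'eodory inequality bounds the derivative of $\varphi$ on $D(x,r/2)$.
\end{proof}

\subsection{Tower gaps}

The function $\slog$ is $1$-Lipschitz, and $\slog x=3+\slog(\log\log\log x)$ for large $x$. Therefore, for every $C>0$,
\begin{equation}\label{eq:slog}
\slog(x^C)-\slog x\to0\quad\text{as }x\to\infty.
\end{equation}
In particular, the density of $(\slog S_n)$ modulo $1$ is unaffected if $S_n$ is replaced by a comparable sequence. This applies to the passage from $T_\alpha$ to $f$. We also note that for $1\le s<t$ the difference $E^k(t)-E^k(s)$ tends to infinity, and hence
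\begin{equation}\label{eq:tower}
E^k(s)^C=o(E^k(t))\quad\text{as }k\to\infty,\text{ for every }C.
\end{equation}

\begin{defi}[Tower gap]
The sequence $(S_n)$ has a \emph{tower gap} if there are $1\le s<t$ such that no $S_n$ lies in any of the intervals $(E^k(s),E^k(t))$, $k\ge0$.
\end{defi}

The sequence $(S_n)$ increases to infinity, and $\slog E^k(x)=\slog x+k$. So $(S_n)$ has a tower gap if and only if $(\slog S_n)$ is not dense modulo $1$.

\section{Tower gaps produce arcs}\label{sec:arcs}

In this section we prove the first part of Theorem A. Let $s<t$ define a tower gap, and fix a non-degenerate interval $I=[s',t']\subset(s,t)$. We first find, for each large $k$, an inverse branch which is close to the logarithm near $E^{k+1}(I)$.

For large $k$ there is an index $n=n_k\ge1$ with $S_{n-1}\le E^k(s)$ and $S_n\ge E^k(t)$. Put $X:=E^{k+1}(s)$. Then
\begin{equation}\label{eq:jump}
|v_j|<X\quad(j<n),\qquad 2+|v_n|\ge E^{k+1}(t)/X.
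\end{equation}
Let $W_k$ be the annulus $\{2X<|w|<|v_n|/2\}$ slit along the negative imaginary axis. On $W_k$ we use the branch of $\log w$ which is real for $w>0$.

\begin{lem}[Almost logarithmic branches]\label{lem:log}
For large $k$ there is a branch $G_k$ of $f^{-n_k-1}$ on $W_k$ such that
\[
|G_k(w)-\log w|\le C\,E^k(s),\qquad|G_k'(w)|\le C/|w|,
\]
with $C$ independent of $k$.
\end{lem}

\begin{proof}
The disk $D(\infty,1/X)$ is disjoint from $B$. By \eqref{eq:jump} and \eqref{eq:tower}, it contains none of $v_0,\dots,v_{n-1}$, while $v_n\in D(\infty,1/2X)$. So the branch $g$ of $f^{-n}$ with $g(v_n)=v$ is univalent on it.

By \eqref{eq:der} we have $f^\#(v_j)\le128|v_j|^2$, and so $R_n\le CS_{n-1}$. The image of $g$ has diameter at most $32$, so Cauchy's estimate gives $e^{-R_n}\le64X$. Hence $|R_n|\le CE^k(s)$. On $W_k$, formula \eqref{eq:return} reads
\[
G_k(w)=\log w-\Log(1-w/v_n)+R_n+\varphi(w),
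\]
and we choose the branch for which $|\operatorname{Im}\varphi(\infty)|\le\pi$. Both estimates follow, because $|\varphi|\le C$ and $|\varphi'(w)|\le CX/|w|^2$ on $W_k$.
\end{proof}

\begin{proof}[Proof of Theorem A (1)]
For $x\in I$, let $\Delta_k(x)$ be the closed Euclidean disk with center $E^k(x)$ and radius $E^k(x)/2$. By \eqref{eq:tower}, \eqref{eq:jump} and Lemma \ref{lem:log}, there is $k_0$ such that the following hold for all $k\ge k_0$ and $x\in I$.
\begin{itemize}
\item The disk $\Delta_{k+1}(x)$ and the point $-E^{k+1}(x)$ lie in $W_k$.
\item The maps $G_k$ and $G_k+2\pi i$ send both into the Euclidean disk of radius $CE^k(s)$ about $E^k(x)$, which is contained in $\Delta_k(x)$.
\item On $\Delta_{k+1}(x)$ we have $|G_k'|\le1/2$, and $G_k(\Delta_{k+1}(x))$ has Euclidean diameter at most $C$.
\end{itemize}
For a sequence $\sigma=(\sigma_k)_{k\ge k_0}$ of zeros and ones, write $G_k^\sigma:=G_k+2\pi i\sigma_k$. The compact sets
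\begin{equation}\label{eq:nest}
G_k^\sigma\circ\dots\circ G_j^\sigma(\Delta_{j+1}(x)),\qquad j\ge k,
\end{equation}
are nested and have Euclidean diameter at most $C2^{k-j}$. They shrink to a point $\Gamma_k(\sigma,x)$. This point is the uniform limit of $G_k^\sigma\circ\dots\circ G_j^\sigma(E^{j+1}(x))$, so it depends continuously on $(\sigma,x)$. By construction,
\begin{equation}\label{eq:Gamma}
\Gamma_k=G_k^\sigma\circ\Gamma_{k+1},\qquad f^{n_k+1}\circ\Gamma_k=\Gamma_{k+1},\qquad|\Gamma_k(\sigma,x)-E^k(x)|\le CE^k(s).
\end{equation}

The map $\Gamma_{k_0}$ is injective. Indeed, if it takes the same value at $(\sigma,x)$ and $(\sigma',x')$, then so does every $\Gamma_k$, by the second relation in \eqref{eq:Gamma}. The third relation and \eqref{eq:tower} then give $x=x'$, and the first gives $\sigma=\sigma'$.

The image of $\Gamma_{k_0}$ lies in $J$. Its points have unbounded orbits, so they are not in $\Omega$. On the other hand, $-E^{j+2}(x)\in\Omega$ for large $j$, because $f\to b$ as $\re z\to-\infty$. Its image under $G_{j+1}$ is a point of $\Omega\cap\Delta_{j+1}(x)$. So each set \eqref{eq:nest} meets $\Omega$, and $\Gamma_{k_0}(\sigma,x)\in\partial\Omega=J$.

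We have embedded $\{0,1\}^\N\times I$ in $J$. Suppose that $J$ is locally connected. The boundary of a complementary component of a locally connected continuum in the sphere is \emph{regular}: each of its points has arbitrarily small neighborhoods with finite boundary \cite[\S61 II, Theorem 4]{Kur}. This applies to $J=\partial\Omega$. But the boundary of any small neighborhood of $\Gamma_{k_0}(\sigma,s')$ meets all the disjoint arcs $\Gamma_{k_0}(\sigma',I)$ with $\sigma'$ close to $\sigma$. This is a contradiction.
\end{proof}

\section{Pullbacks for non-recurrent maps}\label{sec:nonrec}

For $\delta>0$ and $n\ge0$, let $\eps_n(\delta)$ be the supremum of the diameters of the paths $\gamma$ in $\ov\Omega$ such that $f^n\circ\gamma$ is defined, avoids $\inter B$, and has diameter at most $\delta$. The goal of this section is the following statement.

\begin{prop}[Uniform shrinking]\label{prop:shrink}
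If $f$ is non-recurrent and $(S_n)$ has no tower gap, then $\eps_n(\delta)\to0$ as $n\to\infty$, for some $\delta>0$.
\end{prop}

Throughout the section $f$ is non-recurrent, and constants may depend on $f$. Since $f$ omits $v$, we have
\[
\kappa:=\inf_{n\ge1}d(v_n,v)>0.
\]
By \eqref{eq:f}, $\re v_n\le\log(1+8/\kappa)$ for all $n$. Fix $x_0\ge1$ larger than this number. Then pullbacks of the half-plane $\{\re z>x_0\}$ never hit $v$.

\subsection{Expansion along the singular orbit}

We need a form of Ma\~n\'e's theorem \cite{Man} which allows the singular orbit to be unbounded; see \cite{RvS} for transcendental versions. In our setting there is a short proof. The use of an omitted point close to the singular value is adapted from Shishikura and Tan \cite{ST}.

\begin{lem}[Definite radius]\label{lem:mane}
There is $r_0\in(0,1)$ such that, for all $k,m\ge0$, the disk $D(v_{k+m},r_0)$ is disjoint from $B$, and the branch of $f^{-m}$ sending $v_{k+m}$ to $v_k$ is univalent on it.
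\end{lem}

\begin{proof}
Since $v\in\partial\Omega$, there is $y\in\Omega$ with $d(y,v)<\kappa/100$. The union $P$ of $B$ and the orbit of $y$ is a compact subset of $\Omega$. Choose $r_0<\min(\kappa,1)$ so small that all the disks $D(v_n,r_0)$ avoid $P$. Every inverse branch defined on one of these disks omits $y$.

Call a path $\gamma$ an \emph{$m$-connection} if it joins $v$ to some $v_k$ with $k\ge1$, and $f^m\circ\gamma$ is defined and has length less than $r_0$. There are no $0$-connections. Suppose that there are no $j$-connections for $j<m$.

We first check that the conclusion of the lemma holds for this $m$ and all $k$. Otherwise the pullback of $D(v_{k+m},r_0)$ along the singular orbit hits $v$ at some time $j<m$. The pullback of the segment from $v_j$ to $v_{k+m}$ then joins $v$ to $v_{k+m-j}$, and it is a $j$-connection.

Now let $\gamma$ be an $m$-connection from $v$ to $v_k$. Cut it at a point $z$ into two parts whose images have length less than $r_0/2$. These parts lie in the univalent pullbacks of $D(v_m,r_0/2)$ and $D(v_{k+m},r_0/2)$ to $v$ and $v_k$ respectively. Applying \eqref{eq:koebe} twice with $h=\log3$, we get
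\[
d(v_k,y)\le9\,d(z,y)\le81\,d(v,y).
\]
Hence $d(v_k,v)<\kappa$, which is absurd. So there are no $m$-connections, and the lemma follows by induction.
\end{proof}

\begin{lem}[Growth of the derivative]\label{lem:growth}
There is $C_1$ such that $S_{m-1}\le C_1(R_m+C_1)$ for all $m\ge0$.
\end{lem}

\begin{proof}
The points $v_{j+1}$ stay at a definite distance from $b$ and $v$. So \eqref{eq:der} gives $f^\#(v_j)\asymp(2+|v_j|)^2$, and therefore $R_m=2S_{m-1}+O(m)$. By Lemmas \ref{lem:mane} and \ref{lem:shrink}, there is $j$ such that $R_{k+j}-R_k\ge1$ for all $k$. Hence $m\le C(R_m+C)$, and the two estimates together give the result.
\end{proof}

\subsection{Returns to the tract}

For a bounded set $A\subset\C$, let $a(A):=\inf_A\re z$, and let $\ell(A)$ be its \emph{Euclidean} diameter. We study how these two numbers change when a set deep in the right half-plane is pulled back along the singular orbit.

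\begin{lem}[One return]\label{lem:box}
There are constants $C_0\ge2$, $\rho\in(0,r_0/4)$ and $L\ge\max(2C_0,2/\rho)$ with the following property. Suppose that $v_m\in D(\infty,\rho)$. Let $G$ be a branch on $\HH_L$ of the function \eqref{eq:return} associated with the disk $D(v_m,r_0)$. Let $A'\subset\HH_L$ be bounded, and put $A:=G(A')$. Write $a,\ell$ and $a',\ell'$ for the quantities attached to $A$ and $A'$. Then:
\begin{enumerate}
\item[(i)] $a\ge x_0+1$ and $S_{m-1}\le C_0\,a$;
\item[(ii)] $\ell\le C_0\log(2+|v_m|)$;
\item[(iii)] $\ell\le C_0\log(1+\ell'/a')$;
\item[(iv)] $a'\min(\ell,1)\le C_0\,e^a$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\rho<r_0/4$ and $L\ge\max(2x_0,2/\rho)$. The constants $C$ below do not depend on this choice. We have $\HH_L\subset D(v_m,2\rho)\subset D(v_m,r_0/2)$, so Lemma \ref{lem:return} gives
\begin{equation}\label{eq:real}
\re G(w)=R_m-\log d(w,v_m)+O(1)\qquad(w\in\HH_L).
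\end{equation}
If $\rho$ is small enough, it follows that $a\ge R_m+C_1+x_0+1$. With Lemma \ref{lem:growth}, this proves (i).

For $w\in\HH_L$ we have $\re(w-v_m)\ge\frac12\re w\ge1$, and
\[
G(w)=\mathrm{const}+\Log w-\Log(w-v_m)+\varphi(w).
\]
The ratio $|w|/|w-v_m|$ lies between $(1+|v_m|)^{-1}$ and $1+|v_m|$. The imaginary parts of the logarithms and the oscillation of $\varphi$ are bounded. This proves (ii).

The same formula gives $|G'(w)|\le C/\re w$. So $G$ is $C$-Lipschitz from the hyperbolic metric of $\{\re z>0\}$, in which $\HH_L$ is convex, to the Euclidean metric. The hyperbolic diameter of $A'$ is at most $2\log(1+\ell'/a')$. This proves (iii).

Finally, choose $w_0\in A'$ with $\re G(w_0)\le a+1$. Since $R_m\ge-C_1$, \eqref{eq:real} gives $d(w_0,v_m)\ge e^{-a}/C$. If $1/a'>\frac12d(w_0,v_m)$, then $a'\le Ce^a$. Otherwise the disk $\HH_{a'}$, whose diameter is $1/a'$, stays at distance at least $\frac12d(w_0,v_m)$ from $v_m$. Then \eqref{eq:return} shows that $G$ is $Ce^a$-Lipschitz on it, from $d$ to the Euclidean metric, so that $\ell\le Ce^a/a'$. This proves (iv).

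We now fix $C_0\ge 2$ and $\rho$, and then increase $L$ so that $L\ge2C_0$.
\end{proof}

A \emph{chain} of length $q\ge0$ is a sequence of bounded sets $A_0,\dots,A_q$ such that, for each $k<q$, we have $A_{k+1}\subset\HH_L$ and $A_k=G_k(A_{k+1})$. Here $G_k$ is as in Lemma \ref{lem:box}, for some index $m=m_k$. The arithmetic hypothesis is used only in the next lemma.

\begin{lem}[Chains of definite size are short]\label{lem:chain}
Suppose that $(S_n)$ has no tower gap, and let $0<\eps<1$. Then $q$, $m_0,\dots,m_{q-1}$ and $a(A_q)$ are bounded from above over all chains with $a(A_0)\le1/\eps$ and $\ell(A_0)\ge\eps$.
\end{lem}

\begin{proof}
Write $a_k:=a(A_k)$ and $\ell_k:=\ell(A_k)$. By (iii), and since $a_{k+1}\ge2C_0$,
\begin{equation}\label{eq:grow}
\ell_{k+1}\ge a_{k+1}\big(e^{\ell_k/C_0}-1\big)\ge2\ell_k.
\end{equation}
By (iv), $a_{k+1}\le C_0e^{a_k}/\eps$, so $a_k$ is bounded in terms of $k$ and $\eps$. For $k<q$, the same is true of $m_k$ by (i), and then of $\ell_k$ by (ii). So it suffices to bound $q$.

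Suppose that $q$ is unbounded. A diagonal argument yields infinite sequences $(a_k)$, $(\ell_k)$ and $(m_k)$ which satisfy (i)--(iv) and \eqref{eq:grow}, with $\ell_k\ge2^k\eps$. Put
\[
s_k:=2C_0a_k,\qquad t_k:=\ell_k/(2C_0).
\]
For large $k$, (iv) and \eqref{eq:grow} give
\[
s_{k+1}\le2C_0^2e^{a_k}\le e^{s_k},\qquad t_{k+1}\ge e^{2t_k}-1\ge e^{t_k},\qquad\frac{t_{k+1}}{s_{k+1}}\ge\frac{e^{2t_k}-1}{4C_0^2}.
\]
Fix $k$ so large that these hold from $k$ on and that $s_k<t_k$. By (i) and (ii), for every $j\ge0$ the index $m=m_{k+j}$ satisfies
\[
S_{m-1}\le s_{k+j}\le E^j(s_k),\qquad S_m\ge t_{k+j}\ge E^j(t_k).
\]
Since $(S_n)$ is increasing, this is a tower gap, contrary to our assumption.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shrink}}

Let $\delta<r_0/8$ be small, as specified below. Let $\gamma_0,\dots,\gamma_n$ be paths in $\ov\Omega$ with $f\circ\gamma_{j+1}=\gamma_j$, such that $\gamma_0$ avoids $\inter B$ and has diameter at most $\delta$. Suppose that $\diam\gamma_n\ge\eps$. We must bound $n$ in terms of $\eps$.

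\medskip
\emph{Step 1: the first hit.} Take $x\in\gamma_0$, and pull back $D(x,2\delta)$ along the paths $\gamma_j$. If the pullback is univalent up to time $n$, then $\eps\le80\eta_n$ by Lemma \ref{lem:shrink}, and we are done.

Otherwise it hits $v$ at some time $m<n$. Then $v_m\in D(x,2\delta)$, and the inverse branch is a restriction of the one from $v_m$ to $v$ given by Lemma \ref{lem:mane}. By Lemma \ref{lem:return}, $a(\gamma_{m+1})\ge R_m-\log(3\delta)-C$. As $R_m\ge-C_1$, we can fix $\delta$, depending only on $f$, so that
\begin{equation}\label{eq:first}
a(\gamma_{m+1})\ge\max(L,R_m).
\end{equation}

\medskip
\emph{Step 2: building a chain.} Whenever $\gamma_j\subset\HH_L$, pull back $D(\infty,\rho)$ along $\gamma_j,\gamma_{j+1},\dots$. If this pullback hits $v$ at a time $m'<n-j$, then $v_{m'}\in D(\infty,\rho)$ and $\gamma_{j+m'+1}=G(\gamma_j)$, with $G$ as in Lemma \ref{lem:box}. We start from $j=m+1$ and repeat this for as long as possible. The result is a chain $A_0,\dots,A_q$ with
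\begin{equation}\label{eq:time}
A_q=\gamma_{m+1},\qquad A_0=\gamma_j,\qquad j=m+1+\sum_{k<q}(m_k+1)\le n.
\end{equation}
Write $a_0:=a(A_0)$ and $\ell_0:=\ell(A_0)$. The process stops for one of two reasons.

\smallskip
(a) \emph{We have $A_0\subset\HH_L$, and $D(\infty,\rho)$ pulls back univalently for the remaining $n-j$ steps.} The set $A_0$ lies in the closure of $D(\infty,\rho/2)$, and $\diam A_0\le\min(1/a_0,\ell_0)$. So Lemma \ref{lem:shrink} gives
\[
\eps\le C\,\eta_{n-j}\min(1/a_0,\ell_0).
\]
This bounds $n-j$ and $a_0$ from above, and $\ell_0$ from below.

\smallskip
(b) \emph{We have $q\ge1$ and $a_0<L$.} By Lemma \ref{lem:box}\,(i), $A_0\subset\HH_{x_0+1}$. So the hyperbolic diameter of $A_0$ in $\{\re z>x_0\}$ is at most $\ell_0$. All pullbacks of this half-plane are univalent, so
\begin{equation}\label{eq:caseb}
\eps\le\eta_{n-j}(e^{2\ell_0}-1).
\end{equation}
This bounds $\ell_0$ from below.

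\medskip
\emph{Step 3: conclusion.} In both cases Lemma \ref{lem:chain} applies, and it bounds $q$, the $m_k$ and $a(A_q)$. By \eqref{eq:first} and Lemma \ref{lem:growth}, $m$ is bounded too. Hence $j$ is bounded, by \eqref{eq:time}. In case (a) we have already bounded $n-j$. In case (b), the bound on $m_0$ and Lemma \ref{lem:box}\,(ii) bound $\ell_0$ from above, and then \eqref{eq:caseb} bounds $n-j$. \qed

\section{From shrinking to local connectivity}\label{sec:lc}

In this section we complete the proof of Theorem A. The three lemmas below do not assume non-recurrence, which will matter for Theorem C. Put $Z_n:=f^{-n}(B)$. These sets increase to $\Omega$.

\begin{lem}[Finite depth]\label{lem:Z}
Each $Z_n$ is connected by rectifiable paths, and is totally bounded for its inner spherical path metric.
\end{lem}

\begin{proof}
By \eqref{eq:f}, $\exp(Z_1)\cup\{0\}$ is a closed round disk with $0$ in its interior. So $Z_1$ contains a left half-plane $\Pi$, and each of its points is joined to $\Pi$ by a horizontal segment in $Z_1$.

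The lemma is clear for $Z_0=B$. Assume it for $Z_n$, and let $z\in Z_{n+1}$. Join $f(z)$ to $B$ by a rectifiable path in $Z_n$, stopped at its first point in $B$. Its lift joins $z$ to $Z_1$. Hence every point of $Z_{n+1}$ is joined to $\Pi$ by a rectifiable path in $Z_{n+1}$.

Since $f^n$ is continuous at $v$ and $v_n\notin B$, we have $v\notin\ov{Z_n}$. So $f(Z_{n+1}\setminus\Pi)$ stays at a definite distance from both $b$ and $v$. Short paths starting in this set therefore lift to paths of comparable Euclidean length. Given $\eps>0$, the induction hypothesis provides a finite set $A\subset Z_{n+1}$ such that every point of $Z_{n+1}\setminus\Pi$ is joined to $A+2\pi i\Z$ by a path in $Z_{n+1}$ of length less than $\eps$. Join each point of $A$ to $\Pi$ by a rectifiable path in $Z_{n+1}$. All but finitely many translates of these paths by $2\pi i\Z$ have spherical length less than $\eps$. Since $\Pi$ is a spherical disk, $Z_{n+1}$ is totally bounded.
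\end{proof}

A \emph{$(\delta,M)$-path} is a concatenation of at most $M$ paths of diameter at most $\delta$.

\begin{lem}[From finite to infinite depth]\label{lem:boot}
Let $\delta>0$ and $N,M\ge1$. Suppose that $\eps_N(\delta)\le\delta/2$, and that every point of $Z_N\setminus B$ is joined to $B$ by a $(\delta,M)$-path in $Z_N$. Then, for every $n$ and every $\eps>(2M+1)\eps_n(\delta)$, the basin $\Omega$ is a finite union of connected sets of spherical diameter at most $4\eps$.
\end{lem}

\begin{proof}
We show by induction on $k$ that every $z\in Z_{kN}\setminus B$ is joined to $B$ by a $(\delta,2M+1)$-path in $\Omega$. This holds for $k=1$. Let $z\in Z_{(k+1)N}\setminus Z_N$, and take such a path for $f^N(z)$, stopped at its first point in $B$. It avoids the orbits of $b$ and $v$, so it lifts under $f^N$ to a path from $z$ to $Z_N\setminus B$. The lift is a $(\delta/2,2M+1)$-path, and hence a $(\delta,M+1)$-path. We then reach $B$ with $M$ further pieces. This proves the claim.

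Now let $z\in\Omega\setminus Z_n$. Lifting the path for $f^n(z)$, we join $z$ to $Z_n$ by a path in $\Omega$ of diameter less than $\eps$. By Lemma \ref{lem:Z}, there is a finite set to which every point of $Z_n$ is joined by a path in $Z_n$ of spherical length less than $\eps$. The lemma follows.
\end{proof}

The last ingredient is a classical theorem of R.~L.~Moore, whose proof we recall.

\begin{lem}[Property S]\label{lem:S}
If, for every $\eps>0$, the basin $\Omega$ is a finite union of connected sets of spherical diameter at most $\eps$, then $J$ is locally connected.
\end{lem}

\begin{proof}
Represent a prime end of $\Omega$ by crosscuts $c_j$ converging to a point $p$. They cut off nested domains $D_j$ with empty intersection. If the $D_j$ do not shrink to $p$, then for some $\eps>0$ there are points $z_j\in D_j$ at spherical distance at least $2\eps$ from $p$. Infinitely many of them lie in one connected set $A\subset\Omega$ of spherical diameter at most $\eps$. For large $j$, the set $A$ meets $D_j$ and misses $c_j$, so $A\subset D_j$. This is absurd. Hence all impressions are points, and $J=\partial\Omega$ is locally connected by Carath\'eodory's theorem \cite[Chapter 2]{Pom}.
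\end{proof}

\begin{proof}[Proof of Theorem A (2)]
Let $\delta$ be given by Proposition \ref{prop:shrink}, and choose $N\ge 1$ with $\eps_N(\delta)\le\delta/2$. By Lemma \ref{lem:Z}, the set $Z_N$ has finite inner diameter, so the hypothesis of Lemma \ref{lem:boot} holds for some $M$. Since $\eps_n(\delta)\to0$, Lemma \ref{lem:S} applies.
\end{proof}

\section{The parameter plane: proof of Theorems B and C}\label{sec:param}

\subsection{Escaping asymptotic values}

We first show that the singular orbit can be made to escape at any prescribed speed.

\begin{lem}[Prescribed escape]\label{lem:escape}
Let $(k_n)$ be a sequence of integers tending to infinity. There is a dense set of $\alpha\in\partial\tcal$ for which $f$ is non-recurrent and, for some $N$ and $j$,
\[
v_{N+n}=2\pi i\,k_{j+n}+O(1)\qquad(n\ge0).
\]
\end{lem}

\begin{proof}
By (F1) and (F3), it suffices to find such parameters near any $\alpha_0\ne0$ with $v_N(\alpha_0)=\infty$. Let $W$ be a small closed disk about $\alpha_0$ on which $1/v_N$ is holomorphic, with no zero on $\partial W$. For small $r$, the branches of $f^{-1}$ on $D(\infty,r)$ are maps $g_k=g_0+2\pi ik$, where $g_0(w)$ is holomorphic and bounded in $(\alpha,w)\in W\times D(\infty,2r)$. They are $O(1/k^2)$-Lipschitz for $d$. So for large $k$ they map $D(\infty,r)$ into itself and contract by at least one half.

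For large $j$, the functions
\[
z_n(\alpha):=g_{k_j}\circ\dots\circ g_{k_{j+n}}(\infty)
\]
therefore converge uniformly on $W$ to a function $z(\alpha)$, and $|1/z_n|<|1/v_N|$ on $\partial W$. By Rouch\'e's theorem there is $\alpha_n\in W$ with $v_N(\alpha_n)=z_n(\alpha_n)$. This parameter has a virtual cycle, so it lies in $\partial\tcal$.

Any limit point $\alpha$ of $(\alpha_n)$ lies in $\partial\tcal$ and satisfies $v_N=z(\alpha)$. This gives the required asymptotics. The point $z(\alpha)$ is a limit of prepoles, so $v\in J$. Since $v_n\to\infty$, the map is non-recurrent.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Lemma \ref{lem:escape} with $k_n:=\lceil\slog^{-1}(\theta n)\rceil$. By \eqref{eq:slog}, the resulting parameters satisfy $\slog|v_n|=\theta n+c+o(1)$ for some constant $c$.

For any parameter with this property, $|v_n|$ is eventually increasing and $n=o(\log|v_n|)$. So $\log|v_n|\le S_n\le(\log|v_n|)^2$ for large $n$, and \eqref{eq:slog} gives
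\[
\slog S_n=\theta n+c-1+o(1).
\]
This sequence is dense modulo $1$ if and only if $\theta$ is irrational. We conclude by Theorem A.
\end{proof}

\subsection{Generic parameters}

The hypotheses of Lemma \ref{lem:boot} involve only finitely many iterates, so they persist under perturbation.

\begin{proof}[Proof of Theorem C]
Let $\alpha_0$ be a parameter as in Theorem B, with $\theta$ irrational. We first note that $\ov\Omega=\rs$ for $\alpha_0$. Indeed, a meromorphic map with finitely many singular values has no wandering or Baker domains, each attracting or parabolic cycle attracts a singular value, and the boundary of a rotation domain lies in the closure of the singular orbits \cite{Ber}. Here $b\in\Omega$, $v_n\to\infty$, and this closure is countable.

Fix $\eps>0$, and let $\delta$ be given by Proposition \ref{prop:shrink} for $\alpha_0$. Choose $N\ge1$ with $\eps_N(\delta)<\delta/4$. Next choose $M$ such that every point of $Z_N\setminus B_0$ is joined to $B_0$ by a $(\delta/4,M)$-path in $Z_N$. Finally choose $n\ge N$ with $(2M+1)\eps_n(\delta)<\eps$.

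The circle $\partial B$ and the points $\infty$, $f^i(b)$ and $f^i(v)$, for $i\le n$, are pairwise disjoint. They move holomorphically for $\alpha$ in a disk about $\alpha_0$. By S\l odkowski's theorem \cite{Slo}, this motion extends to a holomorphic motion $\Phi_0$ of the sphere. Lifting repeatedly under the coverings $f_\alpha:\C\to\rs\setminus\{b,v\}$, we obtain holomorphic motions $\Phi_1,\dots,\Phi_n$ of the sphere, fixing $\infty$, such that
\[
f_\alpha\circ\Phi_{j+1}=\Phi_j\circ f_{\alpha_0}.
\]
The lifting can be continued because, by uniqueness of lifts, $\Phi_j$ follows $f^i(b)$ and $f^i(v)$ for $i\le n-j$.

As $\alpha\to\alpha_0$, each $\Phi_j$ tends uniformly to the identity. Also, $\Phi_N$ maps the set $Z_N$ of $\alpha_0$ onto that of $\alpha$. So for $\alpha\in\tcal$ close to $\alpha_0$ and without virtual cycle, the following hold:
\begin{itemize}
\item $\eps_N(\delta/2)\le\delta/4$ and $(2M+1)\eps_n(\delta/2)<\eps$;
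\item every point of $Z_N\setminus B$ is joined to $B$ by a $(\delta/2,M)$-path in $Z_N$.
\end{itemize}
By Lemma \ref{lem:boot}, the basin of such a map is a finite union of connected sets of spherical diameter at most $4\eps$.

The parameters $\alpha_0$ are dense in $\partial\tcal$. So, apart from the countably many parameters with a virtual cycle, this last property holds on an open dense subset of $\partial\tcal$. We intersect these sets over $\eps=1,\frac12,\frac13,\dots$ and apply Lemma \ref{lem:S}. Since $\partial\tcal$ has no isolated points, the resulting set is residual.
\end{proof}

\section{Renormalization: proof of Theorem D and Corollary E}\label{sec:renorm}

\subsection{Period tripling}

We construct the parameter of Theorem D as the intersection of nested disks.

\begin{defi}[Levels]
A \emph{level of period $p$} consists of a closed parameter disk $W$, a disk $V=\{|z|>r\}\cup\{\infty\}$ whose closure avoids $B_0$, and a branch $\phi$ of $f^{-(p-1)}$. We require that $\phi$ is univalent near $\ov V$ and holomorphic in $\alpha$ near $W$, and that:
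\begin{enumerate}
\item $v\in\phi(V)$, and $U:=f^{-1}(\phi(V))$ satisfies $\ov U\subset V$;
\item $w:=v_{p-1}=\phi^{-1}(v)$ equals $\infty$ at the center of $W$, but not identically.
\end{enumerate}
\end{defi}

For such a level, $\partial U\cap\C$ is a $2\pi i$-periodic simple analytic curve, so $\partial U$ is a quasicircle. Hence $F:=f^p:U\to V$ is tangent-like, with essential singularity $\infty$ and asymptotic value $w$. By (F1), we get a level of period $1$ by taking $\phi=\mathrm{id}$, $r=3/16$, and a small disk $W$ about $\alpha=0$. At $\alpha=0$, formula \eqref{eq:f} holds with $1/v=0$.

\begin{lem}[Tripling]\label{lem:triple}
Given a level of period $p$ and a large enough integer $h$, there is a level of period $3p$, with data denoted by primes, such that $W'\subset W$ and the following hold for $\alpha\in W'$:
\begin{enumerate}
\item the sets $U'$, $F(U')$ and $F^2(U')$ and the points $w$ and $F(w)$ lie in $U$, and $w'=F^2(w)$;
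\item the modulus of $V'\setminus\ov{U'}$ is at least $\frac1{2\pi}\log(h/16)$;
\item $S_n=\log h+O(1)$ for $p-1\le n<2p-1$, and $S_n=h^2+O(\log h)$ for $2p-1\le n<3p-1$.
\end{enumerate}
The implied constants depend only on the given level.
\end{lem}

\begin{proof}
For large $h$, the map $\alpha\mapsto w(\alpha)$ has an inverse branch with values in $W$, defined near the Euclidean disk $Q:=\{|w-2\pi ih|\le h\}$. We use $w\in Q$ as the parameter.

Let $\widetilde V:=\{|z|>15h\}\cup\{\infty\}$, so that $|w/z|<1/2$ on $\widetilde V$. As in the proof of Lemma \ref{lem:return}, the branches of $F^{-1}$ on $\widetilde V$ are
\[
G_j(z)=\Log w-\Log(1-w/z)+\varphi(\alpha,z)+2\pi ij,\qquad j\in\Z,
\]
where $\varphi$ is holomorphic near $W\times\ov V$ and does not depend on $h$. Thus $G_j=2\pi ij+O(\log h)$ and $|G_j'(z)|\le Ch/|z|^2$, and $G_j(\widetilde V)$ has Euclidean diameter $O(1)$.

Put $h':=\lceil\exp(h^2)\rceil$ and $\psi:=G_h\circ G_{h'}$. Then $\psi$ is univalent on $\widetilde V$, we have $\psi=2\pi ih+O(\log h)$, and $\psi(\widetilde V)$ has Euclidean diameter $O(h/h'^2)$. By Rouch\'e's theorem, the equation $w=\psi(\infty)$ has exactly one solution in $Q$. Let
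\[
V':=\{|z|>16h\}\cup\{\infty\},\qquad\phi':=\phi\circ\psi,
\]
and let $W'$ be a disk about this solution, so small that $w\in\psi(V')$ throughout $W'$.

The map $\phi'$ is a branch of $f^{-(3p-1)}$. The set $\phi'(V')$ contains $v$ and has diameter at most $1/h'$. By \eqref{eq:f}, it follows that $U'\subset\HH_{h^2}$. So we have a level of period $3p$, and (2) holds. Statement (1) follows from the inclusions $\phi'(V')\subset\phi(V)$, $\psi(V')\subset U$ and $G_{h'}(V')\subset U$.

Finally, $|v_{p-1}|=|w|\asymp h$ and $|v_{2p-1}|=|F(w)|\asymp h'$. Every other $v_n$ with $n<3p-1$ lies in one of the sets $f^i(\phi(\ov V))$, $0\le i\le p-2$. These are compact subsets of $\C$, bounded uniformly over $W$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem D]
Starting from the level of period $1$, we apply Lemma \ref{lem:triple} repeatedly. At each step we take $h=\lceil E^q(1)\rceil$, with $q$ increasing from step to step. By \eqref{eq:slog}, we can choose $q$ so large that $\slog S_n$ is within $1/10$ of an integer for $p-1\le n<3p-1$. We obtain tangent-like maps $F_k=f^{3^k}:U_k\to V_k$ with asymptotic values $w_k$, defined for $\alpha$ in nested closed disks $W_k$. Let $\alpha\in\bigcap_kW_k$.

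By Lemma \ref{lem:triple}\,(1) and induction on $j$, we have $F_k^i(w_k)\in U_k$ for all $k$ and all $i<3^j-1$. So the orbit of $w_k$ under $F_k$ never leaves $U_k$. A tangent-like map with this property has a connected Julia set \cite[Section 3]{ABF}. For $k=0$, this shows that $\alpha\in\tcal$ and that there is no virtual cycle. The moduli tend to infinity by Lemma \ref{lem:triple}\,(2).

The ranges $3^k-1\le n<3^{k+1}-1$ cover all $n\ge0$, so $(\slog S_n)$ is not dense modulo $1$. By Theorem A, $J$ is not locally connected.
\end{proof}

\subsection{Proof of Corollary E}

By \cite[Theorem A]{ABF}, a tangent-like map with connected Julia set is quasiconformally conjugate, near its filled Julia set, to some $T_\alpha$ with $\alpha\in\tcal$. The conjugacy sends $u$ to $\infty$ and the asymptotic value to $1/\alpha$. It preserves non-recurrence and the topology of the Julia set. It is bi-H\"older on the filled Julia set, so it changes $S_n$ only by a bounded factor. By \eqref{eq:slog}, this proves (1).

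Under the hypotheses of (2), applied to an arbitrarily small disk about $0$, \cite[Theorem 8.2]{ABF} provides a proper equipped tangent-like family formed by restrictions of an iterate of $f_\lambda$. By \cite[Theorem E]{ABF}, every $T_\alpha$ with $\alpha\in\tcal$ is hybrid conjugate to a member of this family. It remains to take $\alpha$ as in Theorem B, with $\theta$ rational. \qed

\end{document}
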